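# Nearest Neighbor Joint Source-Channel Coding over Arbitrary Codebooks: Capacity and Dispersion in the Wideband Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** With Gaussian random codebooks, nearest neighbor decoding attains the Gaussian capacity under any noise of the same variance. The matching converses, to first and second order, concern only those ensembles. We prove converses for all codebooks. The noise is a finite Gaussian scale mixture plus sufficiently strong Gaussian noise, with total variance $N$. Bandwidth and peak amplitude are unrestricted. We show that the largest code of energy $E$ and error probability $\varepsilon$ under regularized nearest neighbor decoding satisfies $\log M^*=E/(2N)-\sqrt{E/N}\,\mathrm Q^{-1}(\varepsilon)+o(\sqrt E)$, although matched decoding has a strictly larger first-order term. This determines the dispersion of the associated joint source-channel coding problem. The first-order result extends to all Gaussian scale mixtures with a finite fourth moment. A restriction on the noise is unavoidable: for exponentially decaying tails and kurtosis above 4, a layered code does strictly better.

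## I. Introduction

Lapidoth [1] showed that Gaussian codebooks with nearest neighbor (NN) decoding achieve $\frac12\log(1+P/N)$, and no more, under additive noise of variance $N$. Scarlett, Tan and Durisi [2] found the dispersion of this scheme. Zhou, Tan and Motani [3] extended the analysis to joint source-channel coding (JSCC), using an NN decoder regularized by message-dependent offsets.

Each of these converses is ensemble-tight. It limits the average performance of a random construction, and says nothing about a codebook designed for the actual noise. Removing this restriction is an instance of the mismatch capacity problem, which is open in general [4]. To our knowledge, Lapidoth's value has not been shown optimal among all codebooks for any non-Gaussian noise.

We show that it is optimal at infinite bandwidth for a class of impulsive noises, and that the dispersion is optimal too.

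### A. Main Contributions and Related Works

1. We determine the first- and second-order limits of regularized NN decoding over all codebooks for this class (Theorem 1). They equal the Gaussian-noise limits of Polyanskiy, Poor and Verdú [5].
2. We deduce the minimum energy of JSCC to second order (Theorem 2). For a Gaussian source, it is the wideband limit of the formula in [3]. The Gaussian-noise counterpart is due to Kostina, Polyanskiy and Verdú [6].
3. We extend the first-order result to heavier tails (Theorem 3), and show that it can fail outside the class (Proposition 4).

Ganti, Lapidoth and Telatar [7] studied the mismatch capacity per unit cost. The binary-input converse available at that time was later refuted [8], [9]. Single-letter upper bounds on the mismatch capacity appear in [10]–[12].

The closest method is that of Somekh-Baruch [12], who draws a competing codeword from the list of an auxiliary receiver. Her bound needs a metric inequality at each value of the auxiliary output. We need one only on average over that output, because we condition on all the other coordinates, as in extrinsic-information arguments [13]. We also use Stein's integration by parts [14] and a version of the I-MMSE relation [15]. Zadik [16] uses that relation in a related comparison of Bayesian and least-squares estimation.

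### B. Organization of the Rest of the Paper

Section II sets up the problem and Section III states the results. Sections IV, V and VI prove Theorems 1, 2 and 3. The remaining proofs are in the Appendices.

## II. The Coding Setup

### A. Notation

Logarithms are natural. The letter $G$, possibly with a subscript, denotes a standard Gaussian variable. Its cdf is $\Phi$, and $\mathrm Q=1-\Phi$. We write $\Lambda_X$ for the cumulant generating function of $X$. Let
$$\omega(u)=\frac{u^2}{1+u^2},\qquad \phi(d)=d^2\min\{d^2,1\}.$$
For $d=|u-u'|$ and $\bar\omega=\max\{\omega(u),\omega(u')\}$,
$$\big(u\omega(u)-u'\omega(u')\big)(u-u')\ \ge\ \tfrac1{16}\bar\omega d^2\ \ge\ \tfrac1{80}\phi(d).\tag{1}$$
Indeed, $(u\omega)'\ge\omega$, and $\omega\ge\bar\omega/4$ on the quarter of the interval next to the endpoint of larger modulus. That endpoint has modulus at least $d/2$.

### B. System Model

The channel is $Y_i=x_i+Z_i$, with i.i.d. noise of mean zero and variance $N$.

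**Definition 1.** An $(M,E)$-code consists of a blocklength $n$, codewords $x_1,\dots,x_M\in\mathbb R^n$ with $\|x_j\|^2\le E$, and a decoder
$$\hat J=\arg\min_j\ \{\|Y-\lambda x_j\|^2+c_j\}.$$
The blocklength, the scale $\lambda>0$, the real offsets $c_j$ and the tie-breaking rule are arbitrary.

A JSCC code also has a map from the source block $S^k$ to an index $J$, and reproductions $\hat s_1,\dots,\hat s_M$. It *fails* if $\hat J\ne J$ or $d(S^k,\hat s_J)>D$.

### C. Remarks on the System Model

Every part of the code may depend on the source and noise laws. The model contains the scheme of [3] with spherical channel codewords, and our failure event is the one bounded in its achievability proof. We count a wrong index as a failure because otherwise a very dense codebook could turn the NN rule into a mere quantizer of $Y$.

### D. Definitions

Let $M^*(E,\varepsilon)$ be the largest $M$ for which some $(M,E)$-code has average error probability at most $\varepsilon$. The NN capacity per unit energy is
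$$\dot C=\lim_{\varepsilon\to0}\limsup_{E\to\infty}\frac{\log M^*(E,\varepsilon)}{E}.$$
Let $E^*(k,\varepsilon)$ be the infimal energy of a JSCC code that fails with probability at most $\varepsilon$.

## III. Main Results and Discussions

### A. Preliminaries

We consider $Z=\xi+\sigma G$, with $\xi$ independent of $G$.

**Definition 2.** Let $L\ge1$. A variable $\xi$ of variance $\nu$ is *$L$-regular* if it has a symmetric density $p$ with
$$L^{-1}\le(-\log p)''\le L,\qquad \Lambda_\xi(\theta)\ge\frac{\nu\theta^2}2+\frac{\theta^2\omega(\theta)}L\quad\text{for all }\theta.$$

Every non-Gaussian finite mixture of centered Gaussians becomes regular when enough Gaussian noise is added (Lemma 9). Bernoulli–Gaussian impulsive noise is an example.

Let $M_s(k,\varepsilon)$ be the smallest size of a source code with excess-distortion probability at most $\varepsilon$. We assume that, for some $R,V>0$ and every $\varepsilon\in(0,1)$,
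$$\log M_s(k,\varepsilon)=kR+\sqrt{kV}\,\mathrm Q^{-1}(\varepsilon)+o(\sqrt k).\tag{2}$$
This holds for a broad class of memoryless sources, including the Gaussian source under squared error, for which $V=1/2$ [17].

### B. Second-Order Asymptotics

**Theorem 1.** *For each $L$ there is $\sigma_0(L)$ such that, if $\xi$ is $L$-regular and $\sigma\ge\sigma_0(L)$, then for every $\varepsilon\in(0,1)$,*
$$\log M^*(E,\varepsilon)=\frac E{2N}-\sqrt{\frac EN}\,\mathrm Q^{-1}(\varepsilon)+o(\sqrt E).$$

**Theorem 2.** *For the same noise, any source satisfying (2), and every $\varepsilon\in(0,1)$,*
$$\frac{E^*(k,\varepsilon)}{2N}=kR+\sqrt{k(V+2R)}\,\mathrm Q^{-1}(\varepsilon)+o(\sqrt k).$$

We make three comments.

First, the converse does not follow from Shannon's. With matched decoding, the capacity per unit energy is at least half the Fisher information of $Z$ [18]. This exceeds $1/(2N)$ because $Z$ is not Gaussian. Under NN decoding, no codebook recovers any of the difference.

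Second, [3, Theorem 1] has the form $n\mathrm C(P)-kR\approx\sqrt{kV_{\rm s}+nV_{\rm c}}\,\mathrm Q^{-1}(\varepsilon)$, with $N=1$. Letting $P\to0$ with $nP=E$ gives $n\mathrm C(P)\to E/2$ and $nV_{\rm c}\to E$. For a Gaussian source, Theorem 2 shows that the resulting expression is optimal over all codebooks.

Third, we do not determine the NN capacity at finite bandwidth. There, Theorem 1 places it between $\frac12\log(1+P/N)$ and $P/(2N)$. We also do not optimize $\sigma_0$.

### C. Heavier Tails and Limits of the Result

**Theorem 3.** *Let $\xi=\sqrt W\,G_1$, where $W\ge0$ is independent of $G_1$, $\mathbb EW=1$ and $\mathbb EW^2<\infty$. Then $\dot C=1/(2N)$ for all sufficiently large $\sigma$.*

This covers Laplace, logistic and Middleton Class A interference, and Student interference with more than four degrees of freedom.

**Proposition 4.** *For a general noise $Z$, we have $\dot C>1/(2N)$ in either of the following cases:*

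*(a) $\Lambda_Z(\theta)<N\theta^2/2$ for some $\theta$;*

*(b) $\Lambda_Z$ is finite near zero and $\mathbb EZ^4>4N^2$.*

Thus both a tail condition and a lower bound on $\sigma$ are needed. For unit-variance Laplace interference, Lapidoth's value is optimal for large $\sigma$ and is beaten for $\sigma^2<\sqrt3-1$.

## IV. Proof of Theorem 1

### A. Preliminaries

Put $u_j=x_j/N$ and $\rho=E/N^2$. Then $\|u_j\|^2\le\rho$, and the decoder maximizes $\langle Y,u_j\rangle+b_j$ for some reals $b_j$. A set of messages is *$q$-good* if each is decoded correctly with probability at least $q$.

**Lemma 5.** *Let $Z=\xi+\sigma G$, with any $\xi$, and let $\mathcal C$ be $q$-good. For any jointly distributed $J\in\mathcal C$ and $O$, with $U=u_J$,*
$$H(J|O)\le C\big(1+\mathbb E\|U-\mathbb E[U|O]\|^2\big),$$
*where $C$ depends only on $q,N,\sigma$.*

*Proof.* Let $P_u$ be the output law for input $Nu$, and let $\mathcal D_j$ be the decoding regions. If $\|u_j-c\|^2\le r$, data processing gives $\int(dP_{u_j}/dP_c)^2\,dP_c\le e^{N^2r/\sigma^2}$. By Cauchy–Schwarz, $q^2\le P_c(\mathcal D_j)e^{N^2r/\sigma^2}$. So this ball holds at most $q^{-2}e^{N^2r/\sigma^2}$ codewords of $\mathcal C$.

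Given $O$, describe $J$ by the integer $r=\lceil\|U-\mathbb E[U|O]\|^2\rceil$ and an index within the corresponding ball. The claim follows from $H(r)\le1+\mathbb Er$. ∎

**The auxiliary channel.** Let $\xi$ be $L$-regular, with $\Lambda=\Lambda_\xi$ and $p_\theta(y)=e^{\theta y-\Lambda(\theta)}p(y)$. For $u\in\mathbb R$, define $\theta=\theta(u)$ by $\Lambda'(\theta)=\nu u$. Let $S_u$ be the increasing map that transports $p_{\theta(u)}$ to $p$. Appendix A shows that $S_u$ is $L$-Lipschitz and that
$$L^{-2}\le\theta'(u)\le L^2,\quad \theta(u)=u+O(|u|\omega(u)),\quad \Lambda''(\theta(u))=\nu+O(\omega(u)).\tag{3}$$
For $\eta\in[0,1]$, $a=L^{-9}/4$ and a small $g>0$, set
$$\alpha(u)=\eta u+au\omega(u),\qquad \mu(u)=\sigma u+\frac{\alpha(u)}\sigma,\qquad s(u)=(1+g\omega(u))^{-1/2}.$$
When the true channel has input $Nu$ and noise $\xi+\sigma G$, the auxiliary output is
$$O=(A,T)=\big(S_u^{-1}(\xi),\ \mu(u)+s(u)G\big).$$
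Let $k_u$ be its density. The true output is a function of $(u,O)$:
$$Y=y_u(O)=Nu+S_u(A)+\sigma\,\frac{T-\mu(u)}{s(u)}.$$
This function is Lipschitz in $O$, uniformly in $u$.

The next lemma is the core of the paper. It is proved in Appendix A.

**Lemma 6.** *There is $\sigma_0(L)$ such that, for $\sigma\ge\sigma_0(L)$ and a suitable $g$, the following hold for all $\eta\in[0,1]$, with $C=C(L,\sigma)$.*

*(i) For every input $u$,*
$$D(k_u\|k_0)\le(N/2+2\eta)u^2-au^2\omega(u),\qquad \mathbb E(Y-A-\sigma T)^2\le Cu^2.$$

*(ii) Let $J$ take finitely many values, and let $(J,O)$ have density proportional to $\pi(j)k_{u_j}(o)e^{\psi_j(o)}$, with each $\psi_j$ Lipschitz. Put $U=u_J$, $Y=y_U(O)$, $\hat U=\mathbb E[U|O]$, $\mathsf m=\mathbb E(U-\hat U)^2$ and $\mathcal F=\mathbb E\|\nabla\psi_J(O)\|^2$. Then*
$$\mathbb E[Y(\hat U-U)]\ge\eta\,\mathsf m-C\mathcal F,\tag{4}$$
$$\mathbb E\,\mathrm{Cov}\big(U,\ \partial_T\log(k_Ue^{\psi_J})(O)\,\big|\,O\big)\le C(\mathsf m+\mathcal F).\tag{5}$$

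Part (i) says that the auxiliary channel carries essentially no more information per unit energy than a Gaussian channel. For $\psi=0$, (4) says that a sample from its posterior beats the transmitted symbol, on average, in the true NN metric.

### B. Achievability Proof

**Lemma 7.** *Let the noise have variance $N$, let $\sum_je^{-\beta_j}\le B$, and let $\gamma>0$. There is an $(M,E)$-code with offsets $2N\beta_j$ in which message $j$ has error probability at most*
$$\mathrm Q\left(\frac{E/(2N)-\beta_j-\gamma}{\sqrt{E/N}}\right)+2Be^{-\gamma}.$$

*Proof.* Give each message its own slot of length $m$, and signal in that slot with amplitude $\sqrt{E/m}$. The decoder maximizes $\ell_j-\beta_j$, where $\ell_j=\langle Y,x_j\rangle/N-E/(2N)$. As $m\to\infty$, the $\ell_j$ converge jointly to independent Gaussians of variance $E/N$. The mean is $E/(2N)$ for the transmitted message and $-E/(2N)$ for the others. In the limit, Markov's inequality bounds by $Be^{-\gamma}$ the probability that a wrong score exceeds $\gamma$. Take $m$ large. ∎

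The choice $\beta_j=\log M$, $\gamma=\log E$ gives the lower bounds in Theorems 1 and 3, with the plain NN rule.

### C. Converse Proof

If the average error probability is at most $\varepsilon$, then a fraction at least $\delta$ of the messages is $(1-\varepsilon-\delta)$-good. Letting $\delta\to0$, it suffices to prove the following.

**Proposition 8.** *Under the assumptions of Theorem 1, for fixed $q\in(0,1)$, every $q$-good set satisfies*
$$\log|\mathcal C|\le\frac E{2N}+\sqrt{\frac EN}\,\mathrm Q^{-1}(q)+o(\sqrt E).$$

*Proof.* Below, $C$ depends only on $q,L,\sigma$.

*Step 1: soft conditioning on success.* Let $\mathbb P$ be the law under which $J$ is uniform on $\mathcal C$. Put $U=u_J$ and $K=\rho^{1/3}$. Define
$$\Delta_j(y)=\max_{j'\in\mathcal C}\{\langle y,u_{j'}-u_j\rangle+b_{j'}-b_j\}\ge0.$$
This function is $2\sqrt\rho$-Lipschitz, and it vanishes when $y$ is decoded to $j$. Set
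$$d\tilde{\mathbb P}=z^{-1}e^{-\Delta_J(Y)/K}\,d\mathbb P,\qquad q\le z\le1.$$
Then $\tilde{\mathbb E}\Delta_J(Y)\le K/q$.

Form $O=(O_1,\dots,O_n)$ by applying the auxiliary channel to each coordinate. Under $\tilde{\mathbb P}$, the density of $(J,O)$ is proportional to
$$e^{\psi_j(o)}\prod_ik_{u_{j,i}}(o_i),\qquad \psi_j(o)=-\Delta_j(y_{u_j}(o))/K.$$
Here $\|\nabla\psi_j\|^2\le C\rho/K^2=C\rho^{1/3}$. Conditioned on all $O_l$ with $l\ne i$, the pair $(J,O_i)$ has the form required in Lemma 6(ii).

*Step 2: the estimation error is small.* Let $\mathsf m(\eta)=\tilde{\mathbb E}\|U-\tilde{\mathbb E}[U|O]\|^2$. Let $J'$ be a conditionally independent copy of $J$ given $O$, and put $U'=u_{J'}$. Since $J'$ and $J$ have the same law, the offsets cancel in expectation. Summing (4) over the coordinates gives
$$\eta\,\mathsf m(\eta)-C\rho^{1/3}\le\tilde{\mathbb E}\langle Y,U'-U\rangle=\tilde{\mathbb E}\big[\langle Y,U'-U\rangle+b_{J'}-b_J\big]\le K/q.$$
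Hence $\mathsf m(\eta)\le C\rho^{1/3}/\eta$.

*Step 3: the equivocation is small.* Let $H(\eta)=H(J|O)$ under $\tilde{\mathbb P}$, and let $\tilde p_\eta(j,o)$ be the joint density. The law of the message and the noise does not depend on $\eta$. Changing $\eta$ only translates $T$ by $\eta U/\sigma$, so $\tilde p_\eta(J,O)$ does not depend on $\eta$. Differentiating $\tilde{\mathbb E}\log\sum_j\tilde p_\eta(j,O)$ gives, for almost every $\eta$,
$$H'(\eta)=-\frac1\sigma\sum_i\tilde{\mathbb E}\,\mathrm{Cov}\big(U_i,\ \partial_{T_i}\log\tilde p_\eta(J,O)\,\big|\,O\big).$$
The differentiation is justified because each $\log\tilde p_\eta(j,\cdot)$ is locally Lipschitz, with a gradient of linear growth.

By (5), $-H'(\eta)\le C(\mathsf m(\eta)+\rho^{1/3})$. By Lemma 5, $H(1)\le C\rho^{1/3}$. Integrating,
$$H(1/\rho)\le C\rho^{1/3}\log\rho.\tag{6}$$

*Step 4: reduction to an information density.* Fix $\eta=1/\rho$ and let $\imath=\sum_i\log\big(k_{U_i}(O_i)/k_0(O_i)\big)$. Let $\tilde p$ be the density of $O$ under $\tilde{\mathbb P}$. Bayes' rule gives
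$$\imath\ \ge\ \log(q|\mathcal C|)-\log\frac1{\tilde{\mathbb P}(J|O)}-\log\frac{\prod_ik_0(O_i)}{\tilde p(O)}.$$
By (6) and Markov's inequality, applied to each of the last two terms,
$$\tilde{\mathbb P}\{\imath<\log|\mathcal C|-\rho^{2/5}\}\to0.$$
On the event of correct decoding, $\mathbb P\le\tilde{\mathbb P}$. Therefore some codeword $u$ satisfies
$$\mathbb P\{\imath\ge\log|\mathcal C|-\rho^{2/5}\mid U=u\}\ge q-o(1).\tag{7}$$

*Step 5: normal approximation.* Given $U=u$, the terms of $\imath$ are independent under $\mathbb P$. Let $\Sigma=\sum_iu_i^2\omega(u_i)$. By Lemma 6(i), the mean of $\imath$ is at most $N\|u\|^2/2+2-a\Sigma$.

The centered term for a symbol $v$ is
$$\theta(v)(A-\nu v)+\mu(v)s(v)G+\tfrac12(s(v)^2-1)(G^2-1).$$
By (3), its variance is $Nv^2+O((\eta+\omega(v))v^2)$. Its third absolute moment is $O(|v|^3)$.

If $\Sigma>\rho^{3/4}$ or $\|u\|^2<\rho-\rho^{3/4}$, then (7) and Chebyshev's inequality give $\log|\mathcal C|\le N\rho/2-\Omega(\rho^{3/4})$.

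Otherwise, the variance of $\imath$ is $N\rho(1+o(1))$, and
$$\sum_i|u_i|^3\le\sqrt{2\rho\Sigma}+(2\Sigma)^{3/2}=o(\rho^{3/2}).$$
The Berry–Esseen theorem and (7) complete the proof, since $N\rho=E/N$. ∎

## V. Proof of Theorem 2

Let $E/(2N)=kR+t\sqrt k$. It suffices to show that the optimal success probability tends to $\Phi(t/\sqrt{V+2R})$ for each fixed $t$. Fix an integer $B$, and let $z_l=\Phi^{-1}(l/B)$ for $1\le l<B$.

### A. Achievability Proof

As in [3], we protect classes of indices unequally. Take optimal source codes of sizes $M_l=M_s(k,1-l/B)$. The encoder uses the first of these codes that meets the distortion level. It therefore uses one of the first $l$ with probability at least $l/B$.

Apply Lemma 7 with $\beta_j=\log M_l$ on class $l$ and $\gamma=\log k$. By (2), the success probability is at least
$$\frac1B\sum_{l=1}^{B-1}\Phi\left(\frac{t-\sqrt V z_l}{\sqrt{2R}}\right)-o(1).$$
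As $B\to\infty$, the sum tends to $\mathbb E\,\Phi\big((t-\sqrt VG)/\sqrt{2R}\big)=\Phi(t/\sqrt{V+2R})$.

### B. Converse Proof

Let $q_j$ be the probability that index $j$ is decoded correctly. By Proposition 8, the number of indices with $q_j\ge l/B$ is at most
$$\exp\{kR+\sqrt k\,(t-\sqrt{2R}\,z_l)+o(\sqrt k)\}.$$
By (2), their reproductions meet the distortion level with probability at most $\Phi\big((t-\sqrt{2R}z_l)/\sqrt V\big)+o(1)$.

Since $q_j\le B^{-1}+B^{-1}\sum_l\mathbf 1\{q_j\ge l/B\}$, the success probability is at most
$$\frac1B+\frac1B\sum_{l=1}^{B-1}\Phi\left(\frac{t-\sqrt{2R}\,z_l}{\sqrt V}\right)+o(1).$$
This has the same limit as $B\to\infty$. ∎

## VI. Proof of Theorem 3

Achievability was shown in Section IV-B. For the converse, we may assume that $W$ is not constant.

### A. Preliminaries

**Lemma 9.** *Let $K\ge2$. Suppose that $W\in[0,K]$, $\mathbb EW=1$, $\mathrm{Var}\,W\ge K^{-2}$, and $W$ has an atom of mass at least $K^{-2}$ at its maximum. Then $\sqrt{W+8K^3}\,G$ is $L$-regular for some $L=L(K)$.*

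The proof is in Appendix B.

The law of $W$ is a mixture of mean-one laws supported on pairs $\mathbf w=(w_1,w_2)$, where $w_1<1<w_2$ or $w_1=w_2=1$. Conditioned on $\mathbf w$, the noise still has variance $N=1+\sigma^2$.

For each $\mathbf w$ and $\eta\in(0,1]$ we construct an auxiliary output $O$, with laws $k_u$, and a statistic $\tilde y(O)$ such that:

- **(A)** $D(k_u\|k_0)\le(N/2+42\eta)u^2+e(\mathbf w)u^2\omega(u)$.
- **(B)** $\mathbb E(Y-\tilde y(O))^2\le B(\mathbf w)u^2$ for each input $u$.
- **(C)** $\mathbb E[Y(\hat U-U)]\ge\eta\,\mathbb E(U-\hat U)^2$ for every finitely supported prior.

*First construction.* Let $\mathcal W_K=\{w_1\le1-1/K,\ 1+1/K\le w_2\le K\}$. Lemma 9 applies to these pairs. Move variance $8K^3$ from $\sigma G$ into $\xi$, and use Lemma 6 with $\psi=0$. For all $\sigma\ge\sigma_1(K)$, this gives (A)–(C) on $\mathcal W_K$, with $B$ bounded and $e=-a_K<0$. The constant $a_K$ does not depend on $\sigma$.

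*Second construction.* This one works for every pair. Let $\kappa=w_2-w_1$ and $v=\sigma^2+w_1\ge1$. Write the noise as $\sqrt v\,G_0+I\sqrt\kappa\,G_1$, where $I$ indicates the state $w_2$. Put
$$\alpha(u)=\eta u+80(1-w_1)\,u\,\omega(\sqrt\kappa\,u).$$
The auxiliary output consists of $I$, of $T_0=\sqrt v\,u+\alpha(u)/\sqrt v+G_0$, and, when $I=1$, of $T_1=\sqrt\kappa\,u+G_1$.

Since $|\alpha(u)|\le81|u|$, the divergence is at most $Nu^2/2+42u\alpha(u)$. So (A) holds with $e=3360(1-w_1)(1+\kappa)$.

For $\tilde y=\sqrt v\,T_0+I\sqrt\kappa\,T_1$ we have $Y-\tilde y=(1-W)u-\alpha(u)$. So (B) holds with $B=O(1+\mathrm{Var}(W|\mathbf w))$.

For (C), let $p_1$ be the probability of $w_1$, and let $\mathsf m_1,\mathsf m_2$ be the estimation errors in the two states. Then
$$\mathbb E[Y(\hat U-U)]=\mathbb E[\alpha(U)(U-\hat U)]-p_1(1-w_1)(\mathsf m_1-\mathsf m_2).\tag{8}$$
Let $d$ be the distance between two independent samples from the posterior given $T_0$. Let $f_u$ be the density of $T_1$, and let $\bar f$ be its mixture under that posterior. By Cauchy–Schwarz,
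$$\int\frac{f_uf_{u'}}{\bar f}\ge\left(\int\sqrt{f_uf_{u'}}\right)^2=e^{-\kappa(u-u')^2/4}.$$
Hence $\mathsf m_1-\mathsf m_2\le\frac12\mathbb E[d^2\min\{\kappa d^2,1\}]$. By (1), after rescaling, the first term of (8) is at least
$$\eta\,\mathbb E(U-\hat U)^2+\tfrac12p_1(1-w_1)\,\mathbb E[d^2\min\{\kappa d^2,1\}].$$
This proves (C).

### B. Converse Proof

We have $(1-w_1)(1+\kappa)\le2+\mathrm{Var}(W|\mathbf w)$, which is integrable over $\mathbf w$. The left side vanishes outside $\bigcup_K\mathcal W_K$.

Choose $K_0$ with $\Pr(\mathcal W_{K_0})>0$. By dominated convergence, we may choose $K\ge K_0$ so that the second construction contributes at most $a_{K_0}\Pr(\mathcal W_{K_0})$ to $\mathbb E\,e(\mathbf w)$ outside $\mathcal W_K$. Take $\sigma\ge\max\{\sigma_1(K_0),\sigma_1(K)\}$.

Use the first construction with parameter $K_0$ on $\mathcal W_{K_0}$, and with parameter $K$ on the rest of $\mathcal W_K$. Use the second construction elsewhere, and include $\mathbf w$ in $O$. The averaged channel satisfies (A)–(C) with $e\le0$ and $B<\infty$.

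Now let $\mathcal C$ be $(1-\varepsilon)$-good, with $\varepsilon<1/2$, and let $J$ be uniform on $\mathcal C$. Apply this auxiliary channel to each coordinate. Let $(J',U',Y')$ be a conditionally independent copy of $(J,U,Y)$ given $O$, and let $\mathsf m=\mathbb E\|U-\mathbb E[U|O]\|^2$. Applying (C) to each coordinate, conditioned on the other auxiliary outputs, gives
$$2\eta\,\mathsf m\le\mathbb E\langle Y-Y',U'-U\rangle.$$
If both copies are decoded correctly, adding the two decoding inequalities shows that this inner product is at most zero. By (B), $\mathbb E\|Y-Y'\|^2\le4B\rho$. Cauchy–Schwarz on the complementary event gives $\eta\,\mathsf m\le2\sqrt{2B\varepsilon}\,\rho$.

By (A) and Lemma 5,
$$\log|\mathcal C|=I(J;O)+H(J|O)\le(N/2+42\eta)\rho+C\big(1+\sqrt\varepsilon\,\rho/\eta\big).$$
Discarding half of the messages converts average error into maximal error. Letting $E\to\infty$, then $\varepsilon\to0$, then $\eta\to0$, we get $\dot C\le1/(2N)$. ∎

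## Appendix

### A. Proof of Lemma 6

Here $C$ depends only on $L$, and $C'$ may also depend on $\sigma$. We assume $\sigma\ge1$ and $g\le\min\{1/4,\sqrt a\}$.

**1) The tilted densities.** For $A\sim p_\theta$, define
$$\mathcal Tf(y)=\frac1{p_\theta(y)}\int_y^\infty\big(f-\mathbb Ef(A)\big)\,p_\theta.$$
Integration by parts gives $\mathrm{Cov}(f(A),h(A))=\mathbb E[\mathcal Tf(A)\,h'(A)]$.

The operator $\mathcal T$ maps increasing functions to nonnegative ones, and maps $-(\log p_\theta)'$ to 1. Also, on either side of the mode, the tail mass of $p_\theta$ is at most $\sqrt{\pi L/2}$ times its density. Therefore
$$|\mathcal Tf|\le L\,\mathrm{Lip}(f),\qquad |\mathcal Tf|\le C\sup|f|,\qquad L^{-1}\le\mathcal T\mathrm{id}\le L.\tag{9}$$
In particular, $\Lambda''=\mathbb E\,\mathcal T\mathrm{id}\in[L^{-1},L]$. Strong log-concavity bounds the central moments of $p_\theta$ uniformly in $\theta$, so $|\Lambda^{(4)}|\le C$. Since $\Lambda''$ is even, (3) follows.

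The map $S_u$ is $L$-Lipschitz by Caffarelli's contraction theorem [19]. Each quantile of $p_\theta$ has $\theta$-derivative $\mathcal T\mathrm{id}$, so $|S_u(y)-y|\le L|\theta(u)|$. Thus
$$\delta_u(y)=\nu u+S_u(y)-y$$
is centered under $p_{\theta(u)}$, is $L$-Lipschitz, and is bounded by $C|u|$.

Let $t_u=\mathcal T\delta_u$ and $\bar t_u=\mathbb E\,t_u(A)$. Taking variances in $\xi=A-\nu u+\delta_u(A)$ gives
$$\bar t_u=\mathbb E[A\,\delta_u(A)]=\tfrac12\big(\nu-\Lambda''(\theta(u))-\mathbb E\,\delta_u(A)^2\big).$$
Together with (3) and (9), this yields
$$|t_u|+|\mathcal Tt_u|\le C\sqrt{\omega(u)},\qquad |\bar t_u|\le C\omega(u).\tag{10}$$

**2) Proof of (i).** The divergence is
$$\big(\nu u\theta-\Lambda(\theta)\big)+\tfrac12\mu^2+\tfrac12(s^2-1-\log s^2).$$
By regularity and $|\theta|\ge|u|/L^2$, the first term is at most $\nu u^2/2-4au^2\omega$. The second is at most $\sigma^2u^2/2+2\eta u^2+2au^2\omega$. The third is at most $g^2\omega^2\le au^2\omega$. Adding these proves the first bound.

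The second bound follows from the identity
$$Y-A-\sigma T=-\alpha(u)+\delta_u(A)+\sigma(1-s(u))G.\tag{11}$$

**3) Integration by parts under the posterior.** Let $J_0=J,J_1,J_2,\dots$ be conditionally i.i.d. given $O$. A subscript $r$ now denotes evaluation at $U_r=u_{J_r}$. Define
$$d_{rl}=|U_r-U_l|,\qquad G=\frac{T-\mu_0}{s_0},\qquad \ell_r=(1+g\omega_r)(\mu_r-T),$$
$$\mathcal A=\mathbb E[\omega_0d_{01}^2],\qquad \mathcal B=\mathbb E[\omega_0d_{12}^2]\le4\mathcal A.$$
By (1), $\mathbb E\phi(d_{12})\le10\mathcal A$.

Let $f$ be a function of $U_0,\dots,U_r$. The logarithmic derivative of a posterior weight is that label's score minus the posterior mean score. So for a function $v_u$ with mean $\bar v_u$ under $p_{\theta(u)}$, and for bounded $h$ with bounded derivative,
$$\mathbb E[(v_0(A)-\bar v_0)f]=\mathbb E\Big[\mathcal Tv_0(A)\,f\sum_{l=1}^r(\theta_l-\theta_{r+1})\Big]+\mathrm{rem},\tag{12}$$
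$$\mathbb E[Gh(G)f]=\mathbb E\Big[f\Big(h'(G)+h(G)s_0\sum_{l=1}^r(\ell_l-\ell_{r+1})\Big)\Big]+\mathrm{rem}.\tag{13}$$
The remainders collect the derivatives of $\psi$. By Cauchy–Schwarz, they are at most $(2r+1)\sqrt{\mathcal F}$ times the $L^2$ norm of $f\,\mathcal Tv_0$ and of $fh(G)$, respectively. Boundary terms vanish because $k_u$ has Gaussian tails and $\psi$ is Lipschitz.

Since $A+\sigma T$ is a function of $O$, (11) gives $\mathbb E[Y(\hat U-U)]=\Gamma_1+\Gamma_2+\Gamma_3$, where
$$\Gamma_1=\mathbb E[\alpha_0(U_0-U_1)],\quad \Gamma_2=\mathbb E[\delta_0(A)(U_1-U_0)],\quad \Gamma_3=\sigma\mathbb E[(1-s_0)G(U_1-U_0)].$$
Exchangeability and (1) give
$$\Gamma_1\ge\eta\,\mathsf m+\frac a{32}\mathcal A.\tag{14}$$

**4) The term $\Gamma_2$.** Let $h_{12}=(U_1-U_2)(\theta_1-\theta_2)$, so that $0\le h_{12}\le L^2d_{12}^2$. Apply (12) and symmetrize in the labels 1 and 2. By (10),
$$\Gamma_2=\tfrac12\mathbb E[t_0(A)h_{12}]+O(\sqrt{\mathcal A\mathcal F}).$$
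Fix $\epsilon\in(0,1]$. On the event $d_{12}>1$,
$$|t_0|h_{12}\le C\big(\epsilon\,\phi(d_{12})+\omega_0d_{12}^2/\epsilon\big).$$
On the event $d_{12}\le1$, apply (12) again, with $v=t$ and $f=h_{12}\mathbf 1\{d_{12}\le1\}$. By (10), this part is at most
$$C\mathcal B+C\,\mathbb E\big[\sqrt{\omega_0}\,d_{12}^2d_{13}\mathbf 1\{d_{12}\le1\}\big]+C\sqrt{\mathcal A\mathcal F}$$
in absolute value. When $d_{12}\le1$,
$$\sqrt{\omega_0}\,d_{12}^2d_{13}\le\frac{\omega_0d_{12}^2}\epsilon+\epsilon\,d_{12}^2d_{13}^2,\qquad d_{12}^2d_{13}^2\le\phi(d_{12})+\phi(d_{13}).$$
Hence
$$|\Gamma_2|\le C\big(\epsilon\mathcal A+\mathcal B/\epsilon+\sqrt{\mathcal A\mathcal F}\big).\tag{15}$$

**5) The term $\Gamma_3$.** Apply (13) with $h=1$, and symmetrize:
$$\Gamma_3\ge\frac\sigma2\,\mathbb E\big[s_0(1-s_0)(U_1-U_2)(\ell_1-\ell_2)\big]-C'\sqrt{\mathcal A\mathcal F}.$$
We have $g\omega/4\le s(1-s)\le g\omega/2$ and $\sigma\le\mu'\le3\sigma$. Substituting $T=\mu_0+s_0G$ gives
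$$|\ell_1-\ell_2-(\mu_1-\mu_2)|\le3g\sigma(d_{01}+d_{02})+g|\omega_1-\omega_2||G|.\tag{16}$$
Let $f=d_{12}|\omega_1-\omega_2|\le\min\{d_{12},d_{12}^2\}$. For either weight $w=\omega_0$ or $w=1$, we claim that
$$\mathbb E[wf|G|]\le C\sigma\,\mathbb E[wd_{01}^2]+C\sqrt{\mathcal F\,\mathbb E[wd_{01}^2]}.\tag{17}$$
To see this, take $h(G)=G/\sqrt{1+G^2}$, so that $|G|\le1+Gh(G)$, and apply (13) to $wf$. By (16),
$$|\ell_1+\ell_2-2\ell_3|\le C\sigma(d_{01}+d_{02}+d_{03})+2g|G|.$$
This gives (17) with the extra term $2g\,\mathbb E[wf|G|]$ on the right. That term is finite and $2g\le1/2$, so it can be absorbed on the left.

Combining these bounds,
$$\Gamma_3\ge\frac{g\sigma^2}8\mathcal B-Cg^2\sigma^2\mathcal A-C'\sqrt{\mathcal A\mathcal F}.\tag{18}$$

**6) Proof of (ii).** By (14), (15) and (18),
$$\mathbb E[Y(\hat U-U)]\ge\eta\,\mathsf m+\Big(\frac a{32}-C\epsilon-Cg^2\sigma^2\Big)\mathcal A+\Big(\frac{g\sigma^2}8-\frac C\epsilon\Big)\mathcal B-C'\sqrt{\mathcal A\mathcal F}.$$
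Take $C\ge1$, and choose $\epsilon=a/(128C)$ and $g=8C/(\epsilon\sigma^2)$. The coefficient of $\mathcal B$ is then zero. As $\sigma\to\infty$, both $g$ and $g^2\sigma^2$ tend to zero. So for $\sigma\ge\sigma_0(L)$, our assumption on $g$ holds and the coefficient of $\mathcal A$ is at least $a/64$. Absorbing the square root proves (4).

Finally, the left side of (5) equals
$$\tfrac12\mathbb E\big[(U_1-U_2)(\ell_1-\ell_2+\partial_T\psi_{J_1}-\partial_T\psi_{J_2})\big].$$
This is at most $C'(\mathsf m+\mathcal F)$, by (16), by (17) with $w=1$, and by Cauchy–Schwarz. ∎

### B. Proof of Lemma 9

Let $b=8K^3$ and $v=W+b$, and let $v^*$ be the maximum of $v$. Put $\Delta=1/v-1/v^*\in[0,K/b^2]$. The density $p$ of $\sqrt v\,G$ satisfies
$$(-\log p)''(y)=\mathbb E[1/v\mid y]-y^2\,\mathrm{Var}(1/v\mid y).$$
The first term lies in $[1/(2b),1/b]$. The posterior of $v$ has density at most $\sqrt2K^2e^{-y^2\Delta/2}$ with respect to its prior. Hence the second term is at most
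$$\mathbb E[y^2\Delta^2\mid y]\le\sqrt2K^3/b^2<1/(4b).$$

Next, $\Lambda(\theta)-(1+b)\theta^2/2=\Lambda_{W-1}(\theta^2/2)$. The convex function $\Lambda_{W-1}$ vanishes at zero together with its derivative, and its second derivative is at least $e^{-K}K^{-2}$ on $[0,1]$. So $\Lambda_{W-1}(t)\ge\frac12e^{-K}K^{-2}\min\{t^2,t\}$ for $t\ge0$, which gives the second condition in Definition 2. ∎

### C. Proof of Proposition 4

Normalize $N=1$. All codewords below have equal energy, so the decoder maximizes correlation.

(a) Use $e^{mr}$ slots of length $m$, with amplitude $\theta$. The correct correlation is $m\theta^2+o(m)$ in probability. By the Chernoff bound, the error probability vanishes if $r<\theta^2-\Lambda_Z(\theta)$. This rate per unit energy exceeds $1/2$.

(b) We use a superposition code, as in [20]. Take $e^{mr_0}$ slots of length $m$. In each slot, place $e^{mr_1}$ independent uniform words from $\{\pm A\}^m$. The correct correlation is $mA^2+o(m)$ in probability.

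Let $\beta=\mathbb E\log\cosh(A(X+Z))$, with $X$ uniform on $\{\pm A\}$. By the Chernoff bound given $Y$, errors within the correct slot vanish if $r_1<A^2-\beta$.

For each other slot, apply the Chernoff bound given the noise, and then use $\min\{1,x\}\le x^\tau$ with $\tau\in(0,1]$. These errors vanish if
$$r_0<\tau(A^2-r_1)-\log\mathbb E\cosh^\tau(AZ).$$
Let $\zeta=\mathbb EZ^4$. As $A\to0$,
$$\beta=\frac{A^2}2+\frac{A^4}2-\frac{\zeta A^4}{12}+o(A^4),$$
$$\log\mathbb E\cosh^\tau(AZ)=\tau\Big(\frac{A^2}2-\frac{\zeta A^4}{12}\Big)+\frac{\tau^2(\zeta-1)A^4}8+o(A^4).$$
With $\tau=2/(\zeta-1)$, the achievable rate per unit energy is
$$\frac{r_0+r_1}{A^2}=\frac12+\frac{(\zeta-3)(\zeta-4)}{12(\zeta-1)}A^2+o(A^2).$$
For $\zeta>4$ and small $A$, this exceeds $1/2$. ∎
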